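\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Two dimensional NLS with real powers]{Scattering at nearly critical regularity for two dimensional nonlinear Schr\"odinger equations with arbitrary real powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

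\begin{abstract}
We prove global well-posedness and scattering for $iu_t+\Delta u=|u|^pu$ on $\R^2$ for every real $p>2$ and all data in $H^s$ with $1-\frac2{p+3/4}<s<1$. The scaling regularity is $1-\frac2p$. When $p$ is not an even integer, scattering below the energy space was known only for $p\ge\frac{11}4$ and $s>1-O(p^{-2})$. We also treat sums of powers. For polynomial nonlinearities, and for $|u|^{2k}u+|u|^pu$ with $2\le p\le\frac{k+3}2$, we obtain the whole subcritical range. The proof is a version of the I-method in which the solution is truncated in its time frequency.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=f(u),\qquad u(0)=u_0\in H^s(\R^2),
\end{equation}
for a nonlinearity with real exponents and real coefficients,
\begin{equation}\label{f}
f(u)=\sum_{j=1}^n\lambda_j|u|^{p_j}u,\qquad 2\le p_1<\dots<p_n=q,\quad q>2,\quad\lambda_n>0.
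\end{equation}
If $f(u)=|u|^qu$, the map $u\mapsto\lambda^{2/q}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{s_c}$ norm, where $s_c=1-\frac2q$. We use the same $s_c$ for sums. Regular solutions conserve the mass $\|u\|_2^2$ and the energy
$$E(u)=\int_{\R^2}\tfrac12|\nabla u|^2+G(u)\,dx,\qquad G(z)=\sum_j\tfrac{\lambda_j}{p_j+2}|z|^{p_j+2}.$$
A global solution \emph{scatters} if there are $u_\pm\in H^s$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.

The problem is locally well posed for $s>s_c$ \cite{CW}. In the defocusing case one expects all these solutions to be global and to scatter. For a single power and $s=1$ this is a theorem of Nakanishi \cite{Na}. For $s<1$ the energy may be infinite. The results in this range rest on Bourgain's Fourier truncation method \cite{Bo} and on the I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{I1,I2}.

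For even powers the subcritical problem is now solved. Colliander, Grillakis and Tzirakis \cite{CGT} treated $|u|^{2k}u$ for $s>1-\frac1{4k-3}$. Dodson \cite{Do2} reached $s>s_c$ for radial data by means of long-time Strichartz estimates. Su and Zhao \cite{SZ} removed the radial assumption for the cubic equation on $\R^3$, and Wang \cite{Wa} did so for $|u|^{2k}u$ on $\R^2$. These proofs use that $f$ is a polynomial in $u$ and $\bar u$.

Much less is known for other powers. Visan and Zhang \cite{VZ} obtained scattering for $s$ close to $1$ in dimensions $d\ge3$, and Ma, Miao, Song and Zheng \cite{MMSZ} recently lowered their threshold. In the plane, Miao and Zheng \cite{MZ} proved scattering for $|u|^pu$ when
\begin{equation}\label{MZ}
p\ge\tfrac{11}4,\qquad s>\max\big\{\tfrac{1+s_c}2,\ \tfrac p{p+1},\ 2\sqrt{s_c}-s_c\big\},
\end{equation}
together with similar results for sums of two powers. For $2<p<\frac{11}4$ they obtained global existence for $s$ close enough to $1$, but not scattering. The range \eqref{MZ} covers a fraction $O(1/p)$ of the interval $(s_c,1)$. Our first theorem covers all of it except a fraction $O(1/p)$.

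\begin{theorem}\label{t1}
Let $f(u)=|u|^pu$ with $p>2$ real, and let
$$1-\frac2{p+3/4}<s<1.$$
For every $u_0\in H^s(\R^2)$ the solution of \eqref{nls} is global and scatters, and $\sup_t\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s})$.
\end{theorem}

This is a special case of a more precise result for sums. Put
\begin{equation}\label{kap}
\kappa=\max\big\{\tfrac q4,\ \tfrac32-\tfrac2q\big\},\qquad
\ell_0=\max\big\{\tfrac12,\ \tfrac52-\tfrac5q,\ \tfrac34(q-2)\big\}.
\end{equation}
For $\ell>0$ define
\begin{equation}\label{sl}
q(\ell)=4\kappa+\max_{p_j\notin2\mathbb N}\frac{2(\ell+p_j-4\kappa)_+}{2p_j+1},\qquad s(\ell)=1-\frac2{q(\ell)},
\end{equation}
where an empty maximum is zero. Note that $4\kappa=q$ when $q\ge4$.

\begin{theorem}\label{t2}
Let $f$ be as in \eqref{f} with all $\lambda_j>0$. Then the conclusions of Theorem \ref{t1} hold for $s(\ell_0)<s<1$.
\end{theorem}

Global existence needs no sign condition on the lower order terms.

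\begin{theorem}\label{t3}
Let $f$ be as in \eqref{f} and $s(q/2)<s<1$. Then \eqref{nls} is globally well posed in $H^s(\R^2)$.
\end{theorem}

\begin{remark}
If all $p_j$ are even, Theorems \ref{t2} and \ref{t3} hold for every $s\in(s_c,1)$. This includes the cubic--quintic equation. Theorem \ref{t2} also gives every $s\in(s_c,1)$ for
$$f(u)=|u|^{2k}u+|u|^pu,\qquad 2\le k\in\mathbb N,\quad 2\le p\le\tfrac{k+3}2,$$
whether or not $p$ is even. For a single power $p\ge4$, Theorem \ref{t3} applies when $s>1-\frac2{p+1/2}$. The scattering thresholds for some single powers are as follows.
$$\begin{array}{c|cccc}
p&5/2&3&5&9\\\hline
\text{threshold in \eqref{MZ}}&\text{none}&0.822&0.950&0.987\\
s(\ell_0)&0.303&0.425&0.631&0.791\\
s_c&0.200&0.333&0.600&0.778
\end{array}$$
\end{remark}

\begin{remark}
We do not reach the conjectured range $s>s_c$ for a single power that is not even. The part of $f(u)$ caused by the singularity of $f$ at $0$ decays only polynomially in frequency. It has to be summed over a number of time intervals that is polynomial in the modified energy. This competition produces \eqref{sl}. We do not treat the endpoint $s=s_c$.
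\end{remark}

We now describe the method. The usual I-operator removes high spatial frequencies. We instead remove high \emph{time} frequencies. A free wave of spatial frequency $\La$ has time frequency $\La^2$, so each derivative of $f$ gains two powers of $\La$. If $U$ has low time frequency, every Taylor polynomial of $f$ evaluated on $U$ has low time frequency too. Hence $|U|^pU$ behaves like a polynomial, up to an error of size $|\La^{-2}U_t|^{p+1}$ (Lemma \ref{taylor}). This uses all the smoothness of $f$, and the error does not contain the undifferentiated solution. The remaining terms are estimated over the whole time interval at once. The reason is that the energy of the low frequencies moves slowly, so a fast wave crosses it only once (Proposition \ref{kato}).

Several ingredients come from earlier work. Long-time Strichartz estimates are due to Dodson \cite{Do1,Do2}. Pairing high-frequency mass with low-frequency energy across hyperplanes, inside an induction on frequency, is the idea of Su and Zhao \cite{SZ}; see also \cite{Wa}. Trading two space derivatives for one time derivative goes back, in the local theory, to Kato \cite{Ka} and Pecher \cite{Pe}. Low order Taylor expansions enter the commutator estimates of \cite{VZ,MMSZ}. The Morawetz identity we use is that of Planchon and Vega \cite{PV}; see also \cite{CGT}. What is new is the almost conservation law in time frequency, with its long-time estimate for non-polynomial $f$.

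Section 2 contains the notation and the linear and nonlinear estimates. In Section 3 we prove the almost conservation law and Theorem \ref{t3}. In Section 4 we add an interaction Morawetz estimate and prove Theorems \ref{t1} and \ref{t2}.

\section{Preliminaries}

\subsection{Notations}
We write $\cL=i\partial_t+\Delta$ and $L^aL^b=L^a_tL^b_x$. Frequencies $M,N,\La$ are dyadic, and $P_M$, $P_{\le M}$, $P_{>M}$ are the usual smooth Littlewood--Paley operators in $x$. Put
$$V(z)=|z|^{p_1}+|z|^q,\qquad V_1(z)=|z|^{p_1-1}+|z|^{q-1},$$
so that $|f'|\ls V$ and $|f''|\ls V_1$. We often use the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|h\|_r^r\ls\|h\|_{r_0}^{r_0}\|\nabla h\|_2^{r-r_0},\qquad2\le r_0\le r<\infty.
\end{equation}

The \emph{spectrum} of a function is the support of its Fourier transform in $t$. Fix an even bump function $m$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
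$$m_\La=m(i\partial_t/\La^2),\qquad u^\flat_\La=m_\La u,\qquad u^\sharp_\La=u-u^\flat_\La.$$
For a large integer $K$, let
$$\cA_\La h(t,x)=\int_\R\La^2\langle\La^2t'\rangle^{-K}|h(t-t',x)|\,dt'.$$
Then $|m_\La h|+\La^{-2}|\partial_tm_\La h|\ls\cA_\La h$.

\subsection{Strichartz estimates}
A pair $(a,b)$ is admissible if $\frac1a+\frac1b=\frac12$ and $2<a\le\infty$. For any two admissible pairs,
$$\|z\|_{L^aL^b}\ls\|z(t_0)\|_2+\|\cL z\|_{L^{\tilde a'}L^{\tilde b'}}.$$
The next statement is standard. It follows from \cite{CW} and the fractional chain rule \cite{ChW}, in the form $\|\langle\nabla\rangle^sf(u)\|_{L^{4/3}_{t,x}}\ls\|V(u)\|_{L^2_{t,x}}\|\langle\nabla\rangle^su\|_{L^4_{t,x}}$.

\begin{proposition}[Local theory]\label{lwp}
Let $s_c<s<1$. Then \eqref{nls} is locally well posed in $C_tH^s\cap L^4_tW^{s,4}$, and the mass is conserved. On any interval $I\ni0$, the norm $\|u\|_{L^\infty H^s}$ is bounded in terms of $\|u_0\|_{H^s}$ and $\|V(u)\|_{L^2_{t,x}}$. If the latter is finite, the solution continues past each finite endpoint of $I$ and scatters at each infinite one.
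\end{proposition}

Away from the paraboloid $\cL$ is elliptic. Partition $\R$ into intervals $J$ of length $\La^{-2}$, and let $\|g\|_{\ell^r_\La}$ be the $\ell^r$ norm of the sequence $\|g\|_{L^1L^2(J)}$.

\begin{lemma}\label{ell}
For $M\ge16\La$ and $1\le r\le\infty$,
\begin{equation}\label{ell1}
\|P_Mm_\La h\|_{L^rL^2}\ls M^{-2}\La^{2-2/r}\|P_M\cL h\|_{\ell^r_\La}.
\end{equation}
Moreover,
\begin{equation}\label{ell2}
|P_{\le\La/4}h^\sharp_\La|\ls\La^2\big(\langle\La^2t\rangle^{-K}\langle\La x\rangle^{-K}\big)*|\cL h^\sharp_\La|.
\end{equation}
\end{lemma}

\begin{proof}
Divide by the symbol $\tau-|\xi|^2$ of $\cL$. In the first case it has size $M^2$. For each $\xi$ the resulting multiplier has a kernel in $t$ bounded by $M^{-2}\La^2\langle\La^2t\rangle^{-K}$. In the second case rescale to $\La=1$. The multiplier is smooth, compactly supported in $\xi$, and of the form $p(\xi)\tau^{-1}+O(\tau^{-2})$ for large $\tau$. Its kernel is therefore bounded and rapidly decreasing.
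\end{proof}

\subsection{Nonlinear estimate}

\begin{lemma}\label{taylor}
Let $g$ be smooth on $\mathbb C\setminus\{0\}$ and positively homogeneous of degree $r\ge1$. Let $U$ and $h$ be bounded functions of $t$ with spectrum in $|\tau|\le\La^2/(r+1)$. Then
$$\big|(1-m_\La)\big(h\,g(U)\big)\big|\ls\cA_\La h\cdot\cA_\La\big(|\La^{-2}U_t|^r\big).$$
The left side vanishes if $g$ is a polynomial in $z,\bar z$.
\end{lemma}

\begin{proof}
Let $k$ be the largest integer less than $r$. The derivatives of $g$ of order $k$ are homogeneous of degree $r-k\in(0,1]$, hence globally H\"older of that order. So the Taylor polynomial $T_z$ of degree $k$ at $z$ satisfies
$$|g(z+\zeta)-T_z(\zeta)|\ls|\zeta|^r$$
uniformly in $z$. Fix $t$ and take $z=U(t)$. The function $t'\mapsto h(t')T_z(U(t')-z)$ has spectrum in $[-\La^2,\La^2]$, so $1-m_\La$ annihilates it. The remainder vanishes at $t'=t$. If $k_\La$ is the kernel of $m_\La$, the left side at time $t$ is therefore
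$$\ls\int|k_\La(t-t')|\,|h(t')|\,|U(t')-U(t)|^r\,dt'.$$
Now use $|h(t')|\ls\langle\La^2(t-t')\rangle^K\cA_\La h(t)$ and $|U(t')-U(t)|^r\le|t-t'|^{r-1}|\int_t^{t'}|U_t|^r|$. If $g$ is a polynomial, then $h\,g(U)$ itself has spectrum in $[-\La^2,\La^2]$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\subsection{The modified energy}
Fix $\ell>0$ and $s\in(s(\ell),1)$. For large $N$ and small $\epsilon>0$ put
$$H=N^{2(1-s)},\quad\eta=N^{-\epsilon},\quad L=\eta^{-1}H^\ell,\quad\La_0\sim\eta^{-3}H^\kappa,\quad\tau_0=\eta^{-1}\La_0^{-2},$$
$$\omega(M)=H^{1/2}M^{-1}+M^{-s},\qquad\beta_p=\eta^{-1}H^{p/2}\La_0^{-2}.$$
Here $H$ is the size of the modified energy, and $L$ will bound the number of intervals on which the flow is perturbative. Waves of frequency above $\La_0$ will interact weakly with the rest of the solution. We have $\omega(M)\sim H^{1/2}/M$ for $M\le N$. Since $\kappa\ge q/4$, we also have $H^{1/2}\le\La_0$ and $\beta_p\ls\eta^5$ for $p\le q$. For $0<\rho\le1$ let
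$$\cK(\rho)=\eta\rho^R+\eta^{-1}\sum_{p_j\notin2\mathbb N}\beta_{p_j}\rho^{2p_j+1-2\epsilon}.$$
All coefficients are $O(\eta)$, so
\begin{equation}\label{submult}
\cK(\rho)\ls\eta,\qquad\cK(\rho_1)\cK(\rho_2)\ls\eta\,\cK(\rho_1\rho_2).
\end{equation}
The condition $s>s(\ell)$ says exactly that $H^\kappa/N$ and
$$H^{(\ell+p_j)/2-2\kappa}(H^\kappa/N)^{2p_j+1},\qquad p_j\notin2\mathbb N,$$
are negative powers of $N$. We can therefore fix $\epsilon$ small and then $R$ large so that, for large $N$,
\begin{equation}\label{param}
\La_0\le\eta N,\qquad\cK(\La_0/N)\,\eta^{-1}L^{1/2}\le1.
\end{equation}
Next fix an admissible pair $(a,b)$ with $b$ large, and let $S^0=L^\infty L^2\cap L^aL^b$. The decay exponents of our kernels are chosen after this, and $N$ is chosen last. Define
$$\cE(h)=\|h\|_2^2+H^{-1}\big(\|\nabla P_{\le N}h\|_2^2+\|P_{\le N}h\|_{q+2}^{q+2}\big)+\sup_{M\ge N}M^{2s}\|P_{>M}h\|_2^2.$$
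By \eqref{gn} with $r_0=q$ and the embedding $H^s\subset L^q$, we have $\cE(u_0)\le B_0$. Here $B_0\ge1$ depends on $\|u_0\|_{H^s}$ but not on $N$.

Below, constants implicit in $\ls$ may depend on a bound $B$ for $\cE$. Constants written $C$ do not.

\begin{lemma}[Short times]\label{short}
Let $B\ge1$, $N\ge N(B)$ and $\cE(u(t_0))\le B$. Then $u$ exists for $|t-t_0|\le5\tau_0$, and on this interval
\begin{equation}\label{short1}
\cE(u(t))\le CB,\qquad\|V(u)\|_{L^2L^2}+\|V(u)\|_{L^{a'}L^a}\le\eta.
\end{equation}
Let $M\ge\tau_0^{-1/2}$ and $\delta u=u(\cdot+h,\cdot+y)-u$ with $|h|\le M^{-2}$, $|y|\le M^{-1}$. Then, on $|t-t_0|\le4\tau_0$,
\begin{equation}\label{short2}
\|\delta u\|_{S^0}\le CB^{1/2}\omega(M).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume \eqref{short1} with its right sides doubled. Since
\begin{equation}\label{diff}
|\cL\delta u|\ls\big(V(u)+V(u+\delta u)\big)|\delta u|,
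\end{equation}
the Strichartz estimate gives $\|\delta u\|_{S^0}\le C\|\delta u(t_0)\|_2$. For $h=0$, Plancherel's theorem then gives \eqref{short2}. Averaging in $y$, we get $\|P_{>M}u\|_{S^0}\le CB^{1/2}\omega(M)$ and $\|\nabla P_{\le N}u\|_2^2\le CBH$.

Let $r\in\{2,a\}$ and $p\in\{p_1,q\}$. By \eqref{gn} and by Bernstein's inequality, respectively,
$$\|V(P_{\le\La_0}u)\|_{L^{r'}L^r}\ls(\tau_0H^{q/2})^{1/r'},\qquad
\|P_{>\La_0}u\|_{L^{pr'}L^{pr}}\ls\sum_{M>\La_0}M^{1-\frac2p}\omega(M)\ls H^{\frac12}\La_0^{-\frac2p}.$$
Thus both norms of $V(u)$ are $O(\eta^2)$.

For time differences we use Duhamel's formula on an interval of length $|h|\le M^{-2}$. The linear part is at most $CB^{1/2}\omega(M)$. The term $f(u)-f(P_{\le M}u)$ is $O(\eta\,\omega(M))$ in $L^{4/3}_{t,x}$. By \eqref{gn} and Bernstein's inequality,
$$\|f(P_{\le M}u)\|_2\ls H^{\frac12+\frac q4}+M^{q(1-s)-s}\log^{q+1}M=o(M^2\omega(M)),$$
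because $M\ge\tau_0^{-1/2}$ and $q(1-s)<2$. This proves \eqref{short2}. Finally, \eqref{gn} gives
$$\|P_{\le N}(u(t)-u(t_0))\|_{q+2}^{q+2}\ls\tau_0H^{1+q/2}\ls\eta H.$$
This recovers the bound on $\cE$ and closes the argument.
\end{proof}

From now on we assume, for some $T\ge0$, that
\begin{equation}\label{boot}
\sup_{0\le t\le T}\cE(u(t))\le B,\qquad\|V(u)\|^2_{L^2([0,T]\times\R^2)}\le L.
\end{equation}

\emph{Convention on time intervals.} By Lemma \ref{short}, $u$ is controlled on $[-4\tau_0,T+4\tau_0]$. We redefine it to be zero outside this interval. All our time averages act at scales at most $\La_0^{-2}=\eta\tau_0$, and their kernels decay to an order as high as we wish. All norms that occur are bounded by fixed powers of $N$. Hence the truncation, and the tails of the kernels at distance $\gtrsim\tau_0$, contribute $O(N^{-10})$ times the bounds that we claim. We omit these errors. An estimate on an interval thus involves norms on a neighbourhood of it, whose width is a small multiple of $\tau_0$. We only chain a bounded number of such estimates. So we may start on $[-2\tau_0,T+2\tau_0]$ and end on $[-\tau_0,T+\tau_0]$.

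We record three consequences of \eqref{boot}.

\smallskip
{\bf $\bullet$ A rough spacetime bound.} Split time into $O(L)$ intervals on which $V(u)$ and $V(u+\delta u)$ are small in $L^2_{t,x}$, and use \eqref{diff} and \eqref{short2} on each. Then average in $h$ and $y$. For admissible $(\tilde a,\tilde b)$ with $\tilde a\ge a$, and $M\ge\La_0/4$, we obtain
\begin{equation}\label{rough}
\|u\|_{L^{\tilde a}L^{\tilde b}}\ls L^{1/\tilde a},\qquad
\big\||P_{>M}u|+|u^\sharp_M|+M^{-2}|\partial_tu^\flat_M|\big\|_{L^{\tilde a}L^{\tilde b}}\ls L^{1/\tilde a}\omega(M).
\end{equation}

{\bf $\bullet$ The energy of $u^\flat_\La$.} On intervals of length $\tau_0$, Lemma \ref{short} bounds the spatial differences of $f(u)$, so that $\|P_Mf(u)\|_{L^1L^2}\ls\eta\,\omega(M)$. By \eqref{ell1},
\begin{equation}\label{tail}
\|P_Mu^\flat_\La\|_{L^\infty L^2}\ls\eta(\La/M)^2\omega(M),\qquad\La\ge\La_0,\quad M\ge16\La.
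\end{equation}
Choose a constant $C_f$ so that
$$\fd(U):=H^{-1}\big(\tfrac12|\nabla U|^2+G(U)\big)+C_f|U|^2\sim H^{-1}\big(|\nabla U|^2+|U|^{q+2}\big)+|U|^2.$$
From \eqref{tail} and \eqref{gn} we get
\begin{equation}\label{enU}
\sup_t\int\fd(u^\flat_\La)\,dx\le CB,\qquad\La_0\le\La\le N.
\end{equation}
Also $u^\flat_\La$ is smooth in time with values in $H^2$, because $f(u)\in L^1L^2$. This justifies the identities used below.

\smallskip
{\bf $\bullet$ Small potentials.} Call $g$ \emph{small} if $\|g\|_{L^4_{t,x}}\ls L$ and
$$\|P_{\le\La_0}g\|_{L^\infty L^2}\ls\omega(\La_0),\qquad\|P_Mg\|_{L^\infty L^2}\ls\omega(M)\quad(M>\La_0).$$
Then $\|g\|_{L^\infty L^r}\ls H^{1/2}\La_0^{-2/r}$ for $2\le r<\frac2{1-s}$. Let $\cP=L^{b/2}L^{b/(b-2)}$. Interpolating with $L^4_{t,x}$ costs $N^{O(1/b)}$, so for $b$ large
\begin{equation}\label{small}
\||g|^p\|_\cP\ls\beta_p,\qquad2\le p\le q.
\end{equation}
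Put $u_{lo}=P_{\le\La_0}u^\flat_{\La_0}$, and
$$v_{\La_0}=\La_0^{-2}\partial_tu^\flat_{\La_0},\qquad v_\La=\La^{-2}\partial_t(u^\flat_\La-u^\flat_{\La/2})\quad(\La>\La_0).$$
By \eqref{rough}, the functions $u-u_{lo}$ and $v_\La$ are small.

\subsection{A smoothing estimate}
Fix $\chi>0$ with $\int\chi^2=1$, $\widehat\chi$ supported in $[-1,1]$, $\chi(t)\sim\langle t\rangle^{-K_0}$ and $|\chi'|\le C\chi$. Such a function is obtained by convolving $\langle t\rangle^{-K_0}$ with a nonnegative band-limited Schwartz function. Let $\varphi(t)=\La_0^2\chi(\La_0^2t)^2$. With $1\ll K_0\ll K_1\ll K$, define $A\ge0$ by
$$A^2=\La_0^4\big(\langle\La_0^2t\rangle^{-K_1}\langle\La_0x\rangle^{-K_1}\big)*V(u_{lo}).$$
Since $u_{lo}$ is band-limited and $|u_{lo}|^2\ls H\log N$, we have
\begin{equation}\label{A}
V(u_{lo})\ls A^2,\qquad\|A\|_{L^4_{t,x}}^4\ls L,\qquad\|A\|_{L^\infty_{t,x}}\le\eta^2\La_0.
\end{equation}
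The weight $A$ varies slowly at the scales $\La_0^{-2}$ in $t$ and $\La_0^{-1}$ in $x$. We use the norms
\begin{align*}
\|z\|_\cS&=\|z\|_{S^0}+\eta^{-1}\|Az\|_{L^2_{t,x}},\\
\|g\|_\cN&=\inf_{g=g_0+g_1+g_2}\big(\|g_0\|_{L^1L^2}+\|g_1\|_{L^{a'}L^{b'}}+\eta\|g_2/A\|_{L^2_{t,x}}\big).
\end{align*}
The operators $\cA_\La$ with $\La\ge\La_0$ are bounded in both. By H\"older's inequality,
\begin{equation}\label{hol}
\iint|gz|\le\|g\|_\cN\|z\|_\cS,\qquad\|A^2z\|_\cN\le\eta^2\|z\|_\cS,\qquad\|Wz\|_\cN\le\|W\|_\cP\|z\|_\cS.
\end{equation}

Let $c\le1/32$ be a small dyadic constant that depends only on $f$. For $c^{-2}\La_0\le\La\le N$ put
$$U=u^\flat_\La,\qquad F=m_\La f(u)-f(U),$$
so that $\cL U=f(U)+F$. The rate at which $U$ exchanges energy and mass with the rest of the solution is measured by
$$\theta_\La(t)=H^{-1}\|\varphi*(\overline{U_t}F)(t)\|_{L^1_x}+\|\varphi*(\overline UF)(t)\|_{L^1_x},$$
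where the convolution is in time.

\begin{proposition}[Smoothing estimate]\label{kato}
Let $c^{-2}\La_0\le\La\le N$, and let $I\ni t_0$ be an interval with $\int_I\theta_\La\ls1$. If $z$ has spatial frequencies $|\xi|\ge\La/(4c)$, then
$$\|z\|_{\cS(I)}\ls\|z(t_0)\|_2+\|\cL z\|_{\cN(I)}.$$
\end{proposition}

\begin{proof}
Split $z$ into finitely many angular sectors. The multipliers involved are bounded on $L^{b'}$. They are also bounded on $L^2(A^{\pm2}dx)$, because their kernels decay rapidly beyond the scale $\La^{-1}$. So we may assume that $z$ and the pieces of $\cL z$ have frequencies in $\xi\cdot\nu\ge\La/(16c)$ for a unit vector $\nu$. For a function $h(t,x)$ and $y\in\R$ set
$$[h](t,y)=\iint\varphi(t-t')\,\La_0\chi\big(\La_0(y-x\cdot\nu)\big)^2h(t',x)\,dx\,dt',$$
and write $\fd=\fd(U)$.

{\bf $\bullet$ The energy moves slowly.} The equation for $U$ gives
\begin{align*}
\partial_t\big(\tfrac12|\nabla U|^2+G(U)\big)&=\nabla\cdot\re(\overline{U_t}\nabla U)-\re(\overline{U_t}F),\\
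\partial_t|U|^2&=-2\nabla\cdot\im(\overline U\nabla U)+2\im(\overline UF).
\end{align*}
Hence $\partial_t[\fd]+\partial_y[\mathcal J]=\sigma$, where $\|\sigma(t)\|_{L^1_y}\le C\theta_\La(t)$ and
$$|\mathcal J|\le C\big(H^{-1}|U_t|+|U|\big)|\nabla U|.$$
Multiply $iU_t=-\Delta U+f(U)+F$ by $\overline{iU_t}$ and integrate by parts against the weight. This gives
$$[|U_t|^2]\le C\big[|\nabla U_t||\nabla U|+\La_0|U_t||\nabla U|+|U_t|(|U|+|U|^{q+1})\big]+\big|[\overline{U_t}F]\big|.$$
Since $U$ has spectrum in $|\tau|\le2\La^2$, a time derivative costs $C\La^2$ in these weighted norms. Therefore
$$[|U_t|^2]\le C\La^2H[\fd]+C\La_0H\theta_\La.$$
As $H^{1/2}\le\La_0\le\La$, it follows that $|[\mathcal J]|\le C\La[\fd]+C\theta_\La$. Define
$$Q(t,y)=\int_y^\infty[\fd](t,y')\,dy'+C\int_t^{\sup I}\theta_\La(t')\,dt'.$$
For $C$ large enough, using \eqref{enU} for the first bound,
\begin{equation}\label{Q}
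0\le Q\ls1,\qquad\partial_yQ=-[\fd],\qquad\partial_tQ\le C\La[\fd].
\end{equation}

{\bf $\bullet$ The energy controls the potential.} For a function $h$ let $D(y)$ be the integral of $\fd(h)$ over the line $x\cdot\nu=y$. By the one dimensional Sobolev inequality on this line,
$$\sup|h|^2\ls H^{1/2}D(y),\qquad\sup|h|^{(q+4)/2}\ls HD(y).$$
Apply this to $h=u_{lo}$. If $q\le4$, interpolate between the two bounds. If $q\ge4$, combine the second with $|u_{lo}|^2\ls H\log N$. In both cases
$$\sup V(u_{lo})\ls H^\kappa(\log N)^qD(y).$$
Now $u_{lo}$ is an average of $U$ at the scale of $\La_0$, and $K_0\ll K_1$. So Jensen's inequality gives
\begin{equation}\label{Ad}
A(t,x)^2\le\eta^2\La\,[\fd](t,x\cdot\nu).
\end{equation}

{\bf $\bullet$ Conclusion.} With $Q=Q(t,x\cdot\nu)$,
$$\frac d{dt}\int Q|z|^2=\int\partial_tQ\,|z|^2-2\int[\fd]\im(\bar z\,\partial_\nu z)+2\im\int Q\bar z\,\cL z.$$
As a function of $y$, $[\fd]$ is a positive superposition of squares of functions with frequencies at most $\La_0$. By Plancherel's theorem,
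$$\int[\fd]\im(\bar z\,\partial_\nu z)\ge\Big(\frac\La{16c}-\La_0\Big)\int[\fd]|z|^2.$$
For $c$ small, \eqref{Q} and \eqref{Ad} now give
\begin{equation}\label{virial}
\eta^{-2}\|Az\|_{L^2_{t,x}}^2\ls\|z\|_{L^\infty L^2}^2+\iint|z||\cL z|.
\end{equation}
For $\cL z=g_0+g_1$, the claim follows from \eqref{virial} and the Strichartz estimate. For $\cL z=g_2$ and $z(t_0)=0$, combining \eqref{virial} with the mass identity gives
$$\|z\|_{L^\infty L^2}+\eta^{-1}\|Az\|_{L^2_{t,x}}\ls\eta\|g_2/A\|_{L^2_{t,x}}.$$
The remaining bound, from $g_2$ to $L^aL^b$, is dual to the bound from $g_1$ to $Az$ with time reversed.
\end{proof}

\subsection{Almost conservation law}
Put
$$X(\La)=\frac{\|u^\sharp_\La\|_\cS}{\omega(\La)}\quad(\La\ge c^{-3}\La_0),\qquad X(\La)=\eta^{-1}L^{1/2}\quad(\La<c^{-3}\La_0),$$
and
$$\Sigma(\La)=\sup_{\La_0/4\le\La'\le c\La}\cK(\La'/\La)X(\La').$$
By \eqref{rough} and \eqref{A},
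\begin{equation}\label{Xrough}
X(\La)\ls\eta^{-1}L^{1/2},\qquad\|u^\sharp_\La\|_\cS\ls X(\La)\omega(\La),\qquad\|v_\La\|_{L^aL^b}\ls X(\La/4)\omega(\La)
\end{equation}
for $\La\ge\La_0$. For the last bound, note that $v_\La$ is an average of $u^\sharp_{\La/4}$ when $\La>\La_0$. The term $\eta\rho^R$ in $\cK$ gives $\eta X(c\La)\ls\Sigma(\La)$, and clearly $\Sigma(c\La)\ls\Sigma(\La)$.

\begin{proposition}[Energy increment]\label{incr}
For $\La\ge c^{-2}\La_0$,
\begin{equation}\label{src}
\|\cL u^\sharp_\La\|_\cN\ls\eta\,\Sigma(\La)\omega(\La).
\end{equation}
If also $\La\le N$, then
\begin{equation}\label{exch}
\int\theta_\La\,dt\ls\eta X(c\La)\Sigma(\La)\ls\Sigma(\La)^2.
\end{equation}
\end{proposition}

\begin{proof}
Write
$$U_0=u^\flat_{c\La},\qquad w=u^\sharp_{c\La},\qquad W=V(u)+\cA_{c\La}V(u).$$
We have $V(u)\ls A^2+V(u-u_{lo})$. So \eqref{small} and \eqref{hol} give
\begin{equation}\label{W}
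\|Wz\|_\cN\ls\eta^2\|z\|_\cS.
\end{equation}
Next, $\La^{-2}\partial_tU_0=\sum_{\La_0\le\La'\le c\La}(\La'/\La)^2v_{\La'}$. By H\"older's inequality for the sum,
\begin{equation}\label{dy}
|\La^{-2}\partial_tU_0|^r\ls\sum_{\La_0\le\La'\le c\La}(\La'/\La)^{2r-\epsilon}|v_{\La'}|^r.
\end{equation}
Define
$$\cT_\La=\sum_{p_j\notin2\mathbb N}\ \sum_{\La_0\le\La'\le c\La}(\La'/\La)^{2p_j+2-\epsilon}\cA_\La\big(|v_{\La'}|^{p_j+1}\big).$$
We place one factor $v_{\La'}$ in $L^aL^b$ and the remaining power in $\cP$. By \eqref{small}, \eqref{Xrough} and $\omega(\La')\le(\La/\La')\omega(\La)$,
\begin{equation}\label{T}
\|\cT_\La\|_\cN\ls\omega(\La)\sum_{j,\La'}\beta_{p_j}(\La'/\La)^{2p_j+1-\epsilon}X(\La'/4)\ls\eta\,\Sigma(\La)\omega(\La).
\end{equation}
Lemma \ref{taylor} and \eqref{dy} give $|(1-m_\La)f(U_0)|\ls\cT_\La$. Since $|f(u)-f(U_0)|\ls W|w|$, we obtain
\begin{equation}\label{ptw}
|\cL u^\sharp_\La|=|(1-m_\La)f(u)|\ls W|w|+\cA_\La(W|w|)+\cT_\La.
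\end{equation}
This proves \eqref{src}. In the same way $\|F\|_\cN\ls\eta\Sigma(\La)\omega(\La)$, because $U=U_0+m_\La w$ and
$$F=m_\La\big(f(u)-f(U_0)\big)-\big(f(U)-f(U_0)\big)-(1-m_\La)f(U_0).$$

We turn to \eqref{exch}. By duality we must bound $\iint\psi\,\overline{\partial U}F$, where $\partial$ is $\La^{-2}\partial_t$ or the identity. The function $\psi(t,x)$ is bounded and has spectrum in $|\tau|\le2\La_0^2$. For $c$ small, $\psi\,\overline{\partial U_0}$ has spectrum in $[-\La^2,\La^2]$. So $F$ can be replaced by $f(u)-f(U)$ when it is paired with this function. Thus
$$\iint\psi\,\overline{\partial U}F=II_1+II_2+II_3,$$
where, with $f'(z)\zeta=f_z(z)\zeta+f_{\bar z}(z)\bar\zeta$,
\begin{align*}
II_1&=\iint\psi\,\overline{\partial m_\La w}\,F,\\
II_2&=\iint\psi\,\overline{\partial U_0}\,\big(f(u)-f(U)-f'(U_0)u^\sharp_\La\big),\\
II_3&=\iint\psi\,\overline{\partial U_0}\,f'(U_0)u^\sharp_\La.
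\end{align*}

{\bf $\bullet$ The estimate of $II_1$.} We have $|II_1|\ls\|w\|_\cS\|F\|_\cN$.

{\bf $\bullet$ The estimate of $II_2$.} By Taylor's formula the bracket is
$$\ls\big(V_1(u)+V_1(U)+V_1(U_0)\big)\big(|w|+|m_\La w|\big)^2.$$
By Young's and Jensen's inequalities, $|\partial U_0|$ times the first factor is $O(W)$. So $|II_2|\ls\eta^2\|w\|_\cS^2$ by \eqref{W}.

{\bf $\bullet$ The estimate of $II_3$.} Write $u^\sharp_\La=(1-m_{\La/2})u^\sharp_\La$ and move the multiplier to the other factors. Apply Lemma \ref{taylor} at frequency $\La/2$ to each power in $f$. If $\partial$ is the identity, take $h=\psi$ and $g=\bar zf_z$ or $\bar zf_{\bar z}$. Otherwise take $h=\psi\,\overline{\partial U_0}$ and $g=f_z$ or $f_{\bar z}$. In both cases the result is $O(\cT_\La)$ by \eqref{dy}. So $|II_3|\ls\|w\|_\cS\|\cT_\La\|_\cN$.

Each of the three terms is therefore $O(\eta X(c\La)\Sigma(\La)\omega(\La)^2)$. Since $\omega(\La)^2\sim H/\La^2\le1$, this proves \eqref{exch}.
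\end{proof}

\begin{proposition}[Almost conservation law]\label{acl}
There is a constant $C_*$, independent of $B$ and $T$, such that \eqref{boot} implies the following for $N\ge N(B)$:
\begin{equation}\label{lts}
X(\La)+\Sigma(\La)\ls1\quad(\La\ge c^3N),\qquad\sup_{0\le t\le T}\cE(u(t))\le C_*B_0.
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{rec}
X(\La)\ls1+\Sigma(\La),\qquad c^{-3}\La_0\le\La\le N.
\end{equation}
By \eqref{ell2}, Young's inequality and $\|A\|_\infty\le\eta\La$,
\begin{equation}\label{low}
\|P_{\le\La/4}u^\sharp_\La\|_\cS\ls\|\cL u^\sharp_\La\|_\cN.
\end{equation}
It remains to bound $z=P_{>\La/4}u^\sharp_\La$, which satisfies $\|z\|_{L^\infty L^2}\ls\omega(\La)$. By \eqref{exch} we can split time into $O(1+\Sigma(c\La)^2)$ intervals on each of which $\int\theta_{c\La}\le1$. Apply Proposition \ref{kato} with cutoff $c\La$ on each interval, and sum the squares. This is allowed because the time exponents are at least $2$ in $\cS$ and at most $2$ in $\cN$. Together with \eqref{src}, this gives \eqref{rec}.

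Now substitute \eqref{rec} into itself $n_0$ times, where $\eta^{n_0-1}L^{1/2}\le1$. A chain of frequencies can end in three ways: with the constant term, at a frequency below $c^{-3}\La_0$, or after $n_0$ steps. By \eqref{submult} and \eqref{Xrough}, these contribute $O(1)$, $O(\cK(\La_0/\La)\eta^{-1}L^{1/2})$ and $O(1)$, respectively. By \eqref{param}, we get $X(\La)+\Sigma(\La)\ls1$ for $c^3N\le\La\le N$. Then \eqref{exch} yields
\begin{equation}\label{theta}
\int(\theta_{cN}+\theta_N)\,dt\ls\eta.
\end{equation}
So Proposition \ref{kato} with cutoff $cN$ applies on the whole interval. This gives \eqref{rec} for all $\La\ge N$ as well. The same iteration proves the first bound in \eqref{lts}.

Let $\La\ge cN$. The mass identity for $z$, together with \eqref{src}, gives
$$\|z(t)\|_2^2\le\|z(0)\|_2^2+O(\eta)\omega(\La)^2.$$
Lemma \ref{short} at $t_0=0$ gives $\|z(0)\|_2\le CB_0^{1/2}\omega(\La)$. With \eqref{low}, we conclude that
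$$\|u^\sharp_\La\|_{L^\infty L^2}\le CB_0^{1/2}\omega(\La).$$
Write $P_Mu=P_Mu^\sharp_{M/16}+P_Mu^\flat_{M/16}$ and use \eqref{tail}. It follows that $\|P_{>M}u\|_{L^\infty L^2}\le CB_0^{1/2}M^{-s}$ for $M\ge N$.

Let $U=u^\flat_N$. The derivative of $\varphi*\int\fd(U)\,dx$ is $O(\theta_N)$. At $t=0$ this quantity is at most $CB_0$, by Lemma \ref{short} and \eqref{enU} applied near $t=0$. By \eqref{theta} it remains at most $CB_0$. So each $t\in[0,T]$ lies within $\La_0^{-2}$ of a time $t'$ with $\int\fd(U(t'))\,dx\le CB_0$. Write $P_{\le N}u=P_{\le N}U+P_{\le N}u^\sharp_N$. By Bernstein's inequality the last term satisfies
$$\|\nabla P_{\le N}u^\sharp_N\|_2^2\le CB_0H,\qquad\|P_{\le N}u^\sharp_N\|_{q+2}^{q+2}\ls H^{1+q/2}N^{-2}\ls\eta H.$$
Hence $\cE(u(t'))\le CB_0$, and Lemma \ref{short} gives $\cE(u(t))\le C_*B_0$.
\end{proof}

\subsection{Global well-posedness}
Fix $B=2\max(C_*,1)B_0$. It remains to improve the second bound in \eqref{boot}. By \eqref{rough} and Bernstein's inequality,
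\begin{equation}\label{hi}
\|u^\sharp_{\La_0}\|_{L^{2p}_{t,x}}^{2p}\ls L\big(H^{p/2}\La_0^{-2}\big)^2\le\eta L,\qquad2\le p\le q.
\end{equation}
Take $\ell=q/2$. By \eqref{enU} and \eqref{gn},
$$\|V(u^\flat_{\La_0})\|^2_{L^2([0,T]\times\R^2)}\ls TH^{q/2}=\eta TL.$$
Thus, for $T\le\eta^{-1/2}$ and $N$ large, both bounds in \eqref{boot} improve by a factor $2$. By continuity and Lemma \ref{short}, the solution exists on $[0,N^{\epsilon/2}]$. Letting $N\to\infty$ and reversing time, we obtain Theorem \ref{t3}.\qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}

In this section all $\lambda_j$ are positive and $\ell=\ell_0$. We keep the assumption \eqref{boot}, now with no restriction on $T$, and the value of $B$ just chosen. We use the notation of Proposition \ref{incr} with $\La=N$.

\subsection{Interaction Morawetz estimate}
Since $s$ may be less than $\frac12$, we work with $U=u^\flat_N$ rather than with $u$. We first bound the error in the conservation of momentum.

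\begin{lemma}\label{mom}
$\displaystyle\int_0^T\|\varphi*(\overline{\nabla U}F)\|_{L^1_x}\,dt\ls H^{1/2}$.
\end{lemma}

\begin{proof}
We use the decomposition $II_1+II_2+II_3$ with $\partial=\nabla$, together with \eqref{lts}. Each $v_{\La'}$ with $\La'\le N$ satisfies $\|v_{\La'}\|_2\ls H^{1/2}/\La_0$ and, by \eqref{enU}, $\|\nabla v_{\La'}\|_2\ls H^{1/2}$. Hence \eqref{gn} gives
\begin{equation}\label{vr}
\|v_{\La'}\|_{L^\infty L^r}\ls H^{1/2}\La_0^{-2/r},\qquad2\le r<\infty.
\end{equation}

{\bf $\bullet$ The estimate of $II_1$.} We claim that $\|\nabla m_Nw\|_\cS\ls N\omega(N)$. For frequencies up to $16N$ this is clear. For the others we use \eqref{ptw} at frequency $cN$. On an interval of length $N^{-2}$, \eqref{short1} and \eqref{vr} give
$$\|W\|_{L^{a'}L^a}\ls\eta,\qquad\||v_{\La'}|^p\|_{L^{a'}L^a}\ls\beta_p.$$
So the computation in \eqref{T} yields $\|\cL w\|_{\ell^a_N}\ls\omega(N)$. By \eqref{ell1},
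$$\|\nabla P_Mm_Nw\|_{L^aL^2}\ls M^{-1}N^{1+2/b}\omega(N),\qquad M\ge16N.$$
Bernstein's inequality and summation in $M$ give the $L^aL^b$ bound. The $L^\infty L^2$ bound follows from \eqref{enU}. For the weighted norm, interpolating the two bounds for $A$ in \eqref{A} gives $\|A\|_{L^bL^\infty}\le\eta\La_0$ when $b$ is large. Hence
$$\eta^{-1}\|A\nabla P_{>16N}m_Nw\|_{L^2_{t,x}}\ls\La_0N^{2/b}\omega(N)\le N\omega(N).$$
This proves the claim, and so $|II_1|\ls N\omega(N)^2\sim H/N$.

{\bf $\bullet$ The estimate of $II_2$.} The function $g=N^{-1}\nabla U_0$ is small. Indeed, the $L^\infty L^2$ bounds follow from \eqref{enU} and \eqref{tail}. The $L^4_{t,x}$ bound follows from \eqref{rough}, and from \eqref{ell1} with $r=4$, since $\|f(u)\|_{\ell^4_N}\ls\|u\|_{L^aL^b}$. By Young's inequality, the integrand of $II_2$ is
$$\ls N\big(W+V(g)\big)\big(|w|+|m_Nw|\big)^2.$$
By \eqref{small} and \eqref{W}, $|II_2|\ls H/N$.

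{\bf $\bullet$ The estimate of $II_3$.} Use Lemma \ref{taylor} with $h=\psi\overline{\nabla U_0}$, and then \eqref{dy}. This gives
$$|II_3|\ls\|u^\sharp_N\|_{L^aL^b}\|\nabla U_0\|_{L^\infty L^2}\sum_{j,\La'}(\La'/N)^{2p_j-\epsilon}\||v_{\La'}|^{p_j}\|_{L^{a'}L^a},$$
where only the exponents that are not even occur. Place one factor $v_{\La'}$ in $L^aL^b$. For the remaining power, interpolate \eqref{vr} with the $L^4_{t,x}$ bound. For $b$ large we get
$$\||v_{\La'}|^p\|_{L^{a'}L^a}\ls X(\La'/4)\frac{H^{1/2}}{\La'}\cdot\eta^{-1}\frac{H^{(p-1)/2}}{\La_0}\le\beta_pX(\La'/4).$$
Since $N^{-1}\le\La_0^{-1}(\La'/N)$, the sum in \eqref{T} appears, and $|II_3|\ls H/\La_0$.

Finally, $H/N\le H/\La_0\le H^{1/2}$.
\end{proof}

\begin{proposition}[Interaction Morawetz estimate]\label{mor}
On $[0,T]$ we have $\|u^\flat_{\La_0}\|_{L^4L^8}^4\ls H^{1/2}$.
\end{proposition}

\begin{proof}
Fix a unit vector $\nu$. For a density $h(t,x)$, let $\{h\}(t,y)$ be the integral of $\varphi*h$ over the line $x\cdot\nu=y$. Put
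$$\rho=\{|U|^2\},\quad\mu=2\im\{\overline U\partial_\nu U\},\quad k=\{|\partial_\nu U|^2\},\quad\pi=\sum_j\frac{2p_j\lambda_j}{p_j+2}\{|U|^{p_j+2}\}\ge0,$$
and $Z=\{\overline UF\}$, $Z_1=\re\{\overline F\partial_\nu U\}$. The equation for $U$ gives
$$\partial_t\rho+\partial_y\mu=2\im Z,\qquad\partial_t\mu+\partial_y\big(4k-\rho_{yy}+\pi+2\re Z\big)=4Z_1.$$
By \eqref{enU}, $\|\rho\|_1\ls1$ and $\|\mu\|_1+\|\rho\|_\infty\ls H^{1/2}$. Hence
$$\mathcal M(t)=\iint\operatorname{sgn}(y-y')\,\mu(t,y)\rho(t,y')\,dy\,dy'=O(H^{1/2}).$$
Differentiating, we find
$$\mathcal M'=2\int\big(4k\rho-\mu^2+\rho_y^2+\pi\rho\big)\,dy+O\big(H^{1/2}\|Z\|_1+\|Z_1\|_1\big).$$
By the Cauchy--Schwarz inequality, $4k\rho\ge\mu^2+\rho_y^2$. So \eqref{theta} and Lemma \ref{mom} yield
$$\int_0^T\!\!\int\rho_y^2\,dy\,dt\ls H^{1/2}.$$
Average over $\nu$ and use Plancherel's theorem for the Radon transform. With $\dot H^{1/2}(\R^2)\subset L^4$, this gives
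$$\|\varphi*|U|^2\|^2_{L^2L^4}\ls\big\||\nabla|^{1/2}\big(\varphi*|U|^2\big)\big\|^2_{L^2_{t,x}}\ls H^{1/2}.$$
It remains to note that $|u^\flat_{\La_0}|^2=|m_{\La_0}U|^2\ls\varphi*|U|^2$.
\end{proof}

\subsection{Scattering}
Let $h=u^\flat_{\La_0}$, $r=\max\{2,4q-8\}$ and $\gamma=(4q-8)/r\in(0,1]$. By H\"older's inequality,
$$\|h\|_{L^{2q}_{t,x}}^{2q}\le\big(\|h\|_{L^4L^8}^4\|h\|_{L^\infty L^r}^{r/2}\big)^\gamma\big(\|h\|_{L^4_{t,x}}^4\big)^{1-\gamma}.$$
By \eqref{enU}, interpolation and \eqref{gn},
$$\|h\|_r^r\ls H^{(r-2)/q}\quad(2\le r\le q+2),\qquad\|h\|_r^r\ls H^{(r-q)/2}\quad(r\ge q+2).$$
With Proposition \ref{mor}, the first bracket is therefore $O(H^{1/2})$ if $q\le\frac52$. It is $O(H^{5/2-5/q})$ if $\frac52\le q\le\frac{10}3$, and $O(H^{3(q-2)/4})$ if $q\ge\frac{10}3$. In every case it is $O(H^{\ell_0})=O(\eta L)$. The second bracket is $O(L)$ by \eqref{rough}. So $\|h\|_{L^{2q}_{t,x}}^{2q}\ls\eta^\gamma L$. Interpolating with $L^4_{t,x}$ and using \eqref{hi}, we find $\gamma'>0$ such that
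\begin{equation}\label{impr}
\sum_{p_j>2}\|u\|_{L^{2p_j}([0,T]\times\R^2)}^{2p_j}\ls\eta^{\gamma'}L.
\end{equation}

If $p_1=2$, we also need the $L^4_{t,x}$ norm. For this we use two known results. First, solutions of the defocusing cubic equation on $\R^2$ are bounded in $L^4_{t,x}$ in terms of their mass \cite{Do1}. Second, a solution with a forcing term that is small in $L^{4/3}_{t,x}$, depending on its mass and its $L^4_{t,x}$ norm, stays close in $L^4_{t,x}$ to the exact solution with the same data \cite[Theorem 3.7]{KV}. Split $[0,T]$ into $O(1+\eta^{\gamma'}L)$ intervals on which the left side of \eqref{impr} is small in terms of the mass. On each of them, the two results and a continuity argument give $\|u\|_{L^4_{t,x}}\le C(\|u_0\|_2)$. Thus $\|u\|_{L^4_{t,x}}^4\ls1+\eta^{\gamma'}L$.

In all cases $\|V(u)\|_{L^2_{t,x}}^2\le L/2$ once $N$ is large in terms of $\|u_0\|_{H^s}$. With Proposition \ref{acl}, both bounds in \eqref{boot} have improved, uniformly in $T$. By continuity the solution is global forward in time, and $\|V(u)\|^2_{L^2([0,\infty)\times\R^2)}\le L$. Proposition \ref{lwp} and time reversal now give Theorem \ref{t2}.

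To deduce Theorem \ref{t1}, we check that $q(\ell_0)<p+\frac34$ for $f(u)=|u|^pu$. If $p\ge4$, then
$$q(\ell_0)\le p+\frac{3(p-2)}{4p+2}<p+\frac34.$$
If $2<p<4$, then $0<4\kappa-p=6-p-\frac8p\le6-4\sqrt2$ and $\ell_0\le\frac{p-1}2$. Hence
$$q(\ell_0)\le p+6-4\sqrt2+\frac{p-1}{2p+1}<p+\frac34.$$
This completes the proof.\qed

\end{document}
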